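\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}

\title{Five Non-Convex Vertices Are Necessary and Sufficient\\ for Immersed Piecewise-Linear Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a closed piecewise-linear surface immersed in $\R^3$ is a sphere whenever at most four of its vertices are non-convex; neither orientability nor absence of self-intersections is assumed. We also immerse every closed non-orientable surface, including the projective plane, with exactly five non-convex vertices. This solves a problem stated by Rybnikov (2007). Together with the orientable examples of Betke and Gritzmann (1984), it shows that the least number of non-convex vertices is five for every closed surface other than the sphere. We derive the lower bound from van Heijenoort's theorem and a lemma on simple spherical polygons that are locally convex away from three points. The examples form one explicit family.
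\end{abstract}

\section{Introduction}

Mehlhorn et al.\ (1999) and Devillers et al.\ (1998) designed algorithms that check whether a piecewise-linear (PL) surface bounds a convex body. Rybnikov (2007) showed that the check can be made entirely local, with no prior knowledge of the topology of the input. In $\R^3$ it amounts to inspecting the star of each vertex. This raises a natural question. If the input has the wrong topological type, at how many vertices must the local test fail?

For embedded surfaces, which are necessarily orientable, Betke and Gritzmann (1984) found that the answer is five for every positive genus. A local checker also accepts inputs that are merely immersed, and these may be non-orientable. Rybnikov (2007, Section 7.2) lists the non-orientable case as an open problem, and we know of no later progress on it. We settle the question for all surfaces.

\begin{theorem}\label{main}
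Let $M$ be a closed connected surface other than the sphere. Every PL-immersion of $M$ in $\R^3$ has at least five non-convex vertices, and some PL-immersion of $M$ has exactly five.
\end{theorem}

The lower bound is new for all immersions that are not embeddings, orientable or not. The upper bound is new for all non-orientable surfaces.

An immersed surface has no inside, and its sheets may pass through one another. The only injectivity available is that the link of each vertex is a simple curve. Our lower bound uses nothing more. If there are only four non-convex vertices, we attach an integer to each pair of them, so that the integers of complementary pairs add up to $4-\chi(M)$. A lemma about a single link says when two of these integers can exceed $1$, and a parity argument finishes the proof. The examples exploit the same freedom: several sheets may be nested in one order at one vertex and in another order at the next.

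\subsection{On Related Work}

Most work on immersed non-orientable polyhedra concerns the total number of vertices. Brehm (1990) gave nine-vertex models of the projective plane, Cervone (1994) proved that nine is the minimum for the Klein bottle, and Leopold (2016) found obstructions to immersing particular triangulations. In our problem convex vertices are not counted.

We use three ideas from the literature. The first is to cut a locally convex surface into convex caps, as in van Heijenoort (1952). The second is to compute Euler characteristics by sweeping a plane past the vertices, as in Banchoff (1967). The third is to make a PL function concave by flipping diagonals, as in Lawson (1977). From Betke and Gritzmann we use only their orientable examples.

\section{Definitions and Background}

Throughout, $M$ is a closed connected surface. A \emph{PL-immersion} is a locally injective map $f:M\to\R^3$ that is linear on each triangle of some triangulation. We write $v$ for $f(v)$ when no confusion can arise. The directions in which the surface leaves a vertex $v$ form a closed polygon $L_v$ on the unit sphere, the \emph{link} of $v$. Local injectivity at $v$ means that $L_v$ is simple. It persists under small displacements of the vertices.

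A point of $M$ is \emph{convex} if one of its neighborhoods is mapped into the boundary of a convex body. Only vertices can fail to be convex. The tangent cone of the body at a convex point is a half-space, a wedge, or a pointed cone. In the last case the surface is \emph{strictly convex} at the point.

We need two published theorems.

\begin{theorem}[van Heijenoort, 1952]\label{vH}
A complete locally convex immersion of a connected surface in $\R^3$ that has a point of strict convexity is a homeomorphism onto the boundary of a convex body.
\end{theorem}

\begin{theorem}[Betke and Gritzmann, 1984]\label{BG}
Every closed orientable surface of positive genus has a PL-embedding in $\R^3$ with exactly five non-convex vertices.
\end{theorem}

We also use the Tietze--Nakajima theorem, that a closed connected locally convex subset of the plane is convex (see Valentine, 1964). By central projection it applies in an open hemisphere.

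\section{Reduction to General Position}

Convex vertices are unstable when the surface has flat parts, so passing to general position needs an argument.

\begin{lemma}\label{generic}
Suppose $M$ has a PL-immersion with at most four non-convex vertices. Then there are a triangulation of $M$, a set $\Sigma$ of four of its vertices, and an immersion linear on its triangles, such that
\begin{enumerate}
\item no four vertices have coplanar images;
\item every vertex outside $\Sigma$ is convex;
\item no triangle has all its vertices in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the non-convex points of the given immersion \emph{singular}, and call its strictly convex points \emph{tips}. The surface is flat except at these points and along straight creases joining them. Add a maximal family of straight segments on the surface that join singular points and whose interiors avoid each other, the creases and the singular points. Cut $M$ along the creases and the added segments. Each resulting piece $R$ is a compact flat surface with polygonal boundary. Its corners are singular points and tips, and its angle at a tip is less than $\pi$.

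\emph{Step 1: the convex cones at all tips of $R$ lie on the same side of $R$.} Two consecutive tips on $\partial R$ are joined by a crease, so their cones lie on the same side. It is therefore enough to show that the tips lie on one connected part of $\partial R$ without singular corners.

If $R$ has no singular corner, it is a disc by the Gauss--Bonnet formula. Otherwise let $B\subset\partial R$ consist of the singular corners and the sides joining two of them. A shortest path between singular corners, in a given homotopy class, can pass through no tip. By maximality of the added family it lies in $B$. Hence $B$ is connected and $\pi_1(B)\to\pi_1(R)$ is onto. It follows that $\partial R\setminus B$ is connected or empty.

\emph{Step 2: triangulation.} At each tip $v$ choose a generic vector $\xi_v$ in the interior of its cone. For a piece $R$ with tips, let $\mathbf n$ be the normal pointing away from the cones. Put $g(v)=\langle\xi_v,\mathbf n\rangle<0$ at the tips of $R$ and $g=0$ at its singular corners. Among the triangulations of $R$ by straight diagonals, choose one that maximizes the integral of the PL extension of $g$. Triangulate pieces without tips arbitrarily.

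We claim that $g$ is concave across each diagonal $uv$. Let $w,w'$ be the opposite vertices. If the quadrilateral $uwvw'$ is strictly convex and concavity fails, a flip increases the integral. If instead its angle at $u$ is at least $\pi$, then $u$ is singular and lies in the triangle $vww'$. Concavity then says that $g(u)=0$ is at least a convex combination of $g(v),g(w),g(w')$, which is true.

Since the $\xi_v$ are generic, the concavity is strict whenever a tip occurs in the affine dependence of $u,v,w,w'$. So a diagonal $uv$ ending at a tip $v$ is strictly concave, unless $u,w,w'$ are singular and $u$ lies on the segment $ww'$. Call such a diagonal \emph{exceptional}.

\emph{Step 3: displacement.} The triangulations of the pieces form a triangulation of $M$. It is simplicial, because two edges with the same ends would have the same image. Move each tip $v$ by $\varepsilon\xi_v$. For small $\varepsilon>0$, every non-exceptional edge at a tip is now strictly bent toward the convex side of that tip.

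A singular vertex $u$ lies on at most one exceptional diagonal. Indeed, it has at most three singular neighbors, hence at most one opposite pair $w,w'$. If the surface were flat at $u$ on both sides of $ww'$, then $u$ would be convex. Moreover, such a vertex $u$ is not an extreme point of the convex hull of the singular vertices. Thus there are at most two exceptional diagonals, and they involve different triples $u,w,w'$. To first order, their bendings are linearly independent functions of the displacements of the singular vertices. A much smaller displacement of those vertices therefore bends them correctly too.

Every tip now has a simple link that turns strictly toward its interior at each corner. So every tip is convex, and stays convex under a small perturbation to general position. Enlarge the set of singular vertices to a set $\Sigma$ of four vertices. Finally, replace each triangle with all vertices in $\Sigma$ by a low generic pyramid, whose apex is convex.
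\end{proof}

\emph{From here to the end of Section~\ref{sec:four}, $M$ is not a sphere and the immersion is as in Lemma~\ref{generic}.} We shall reach a contradiction.

Every triangle has a vertex outside $\Sigma$, and the convex cone there determines a \emph{convex side} of the triangle. Two such vertices determine the same side, namely the side toward which the edge joining them is bent. Call an edge a \emph{switch} if the convex sides of its two triangles do not match. Both ends of a switch lie in $\Sigma$. A small neighborhood of a vertex is a two-sided disc, so
\begin{equation}\label{parity}
\text{every vertex is incident to an even number of switches.}
\end{equation}

\section{Geometry of Convex Caps}

Let $h$ be an affine function vanishing at no more than two vertices. The connected components of
\[
M^{\pm}=\{x\in M:\ \pm h(f(x))>0\}
\]
are the \emph{positive} and \emph{negative components}. A component is \emph{free} if it contains no vertex of $\Sigma$.

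If $h(a)=0$ for a vertex $a$, the plane $h=0$ defines a great circle in the sphere of directions at $a$. When this circle meets $L_a$, it cuts $L_a$ into \emph{arcs}, and each arc belongs to one component. An arc is \emph{regular} if its interior does not pass through the direction of a vertex of $\Sigma$. A regular arc turns toward its convex side at every corner. Together with an interval of the great circle, its \emph{chord}, it therefore bounds a closed convex \emph{region} on its convex side. The arc \emph{encloses} the points of this region.

\begin{lemma}\label{cap}
Let $U$ be a free positive component, and let $a$ be a vertex with $h(a)=0$.
\begin{enumerate}
\item[(a)] The map $f$ sends $U$ homeomorphically onto $\partial K\cap\{h>0\}$ for a convex polytope $K\subset\{h\ge0\}$. In particular, $U$ is an open disc.
\item[(b)] The link $L_a$ does not lie entirely in $U$, and at most one arc of $L_a$ belongs to $U$. The chord of such an arc contains the direction of any other vertex on the frontier of $U$.
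\item[(c)] If $a$ is the only vertex on the frontier of $U$, then the arcs adjacent to this arc belong to a non-free negative component.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Send the plane $h=0$ to infinity by a projective transformation. Then $U$ becomes a properly immersed, hence complete, locally convex surface. It is strictly convex at each of its vertices, and it has at least one. Apply Theorem~\ref{vH}.

(b) If $L_a$ lay in $U$, then $U\cup\{a\}$ would be a sphere. Near $a$ the set $\partial K\cap\{h>0\}$ is connected, so it accounts for only one arc. The region of that arc is the set of directions from $a$ into $K$.

(c) The disc $U$ has one end, so its frontier is traced by one closed walk. By (b) this walk passes through $a$ once, and so it is a simple loop. A single negative component $U'$ is adjacent to the loop away from $a$. If $U'$ were free, then by (b) the two arcs adjacent to our arc would coincide. The frontier of $U'$ would be the same loop, and the closures of $U$ and $U'$ would form a sphere.
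\end{proof}

\begin{lemma}\label{enclose}
Suppose $h(a)=0$ and $b$ is the only vertex of $\Sigma$ in a positive component $U$. Then every regular arc of $L_a$ that belongs to $U$ encloses the direction of $b$.
\end{lemma}

\begin{proof}
Suppose not. Then the arc has a side whose great circle separates the direction of $b$ from the region. The corresponding triangle of $M$ has a vertex $v\in U\setminus\Sigma$. Its plane supports the convex cone at $v$ and has $b$ strictly on the other side. Tilting this plane, we obtain an affine function $\ell$, generic subject to $\ell(v)=0$, which is negative at all neighbors of $v$ and positive at $b$.

For $t>0$ let $U_t$ be the component of $\{\ell+th>0\}$ containing $v$. We show that $U_t$ is always free and that its vertices lie in $U$. For small $t$ its only vertex is $v$. As $t$ increases, the vertices of $U_t$ stay in $U_t$, because $h$ is positive on them. So the vertex set changes only when $\ell+th$ vanishes at a vertex $w$ adjacent to $U_t$. By genericity this happens for one vertex at a time.

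At that moment $w$ lies on the polytope $K$ that Lemma~\ref{cap}(a) gives for $U_t$. Since $\ell$ has a local maximum on $K$ at $v$, we have $\ell\le0$ on $K$. Hence $\ell(w)<0$ and $h(w)>0$. Thus $w\in U$ and $w\ne b$, so $w$ is convex. Its neighbors with $\ell+th>0$ then form a connected part of its link, and all of them lie in $U_t$. So only $w$ is added, and the component remains free.

For large $t$, however, $U_t$ contains all vertices of $U$, including $b$. This is a contradiction.
\end{proof}

Now suppose $h$ vanishes at no vertex. Let $\varphi^\pm$ be the number of free components of $M^\pm$, and put
\[
E(h)=\chi(M^+)-\varphi^++\varphi^-.
\]
The two halves of $M$ meet along circles, so $E(h)+E(-h)=\chi(M)$.

\begin{lemma}\label{euler}
The number $E(h)$ depends only on the set $X=\{v\in\Sigma:h(v)>0\}$. Write it as $E(X)$, and put $e_{ab}=2-E(\{a,b\})$ for distinct $a,b\in\Sigma$. If $\Sigma=\{a,b,c,d\}$, then
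\begin{equation}\label{sum}
e_{ab}+e_{cd}=4-\chi(M).
\end{equation}
Moreover, let $h$ vanish at the vertex $a$ only, and be positive at $b$ and negative at $c$ and $d$. Then $e_{ab}=p-q$, where $p$ is the number of arcs of $L_a$ in the component of $b$, and $q$ is the number of arcs of $L_a$ in free negative components.
\end{lemma}

\begin{proof}
Let $h$ vary so that one vertex $v$ passes from $M^-$ to $M^+$. At the moment of passage let $L_v$ have $k$ arcs on each side, with $k=0$ if $L_v$ lies on one side. Then $\chi(M^+)$ changes by $1-k$.

Suppose $v\notin\Sigma$, so that $k\le1$. If $k=1$, none of the three terms of $E$ changes. If $k=0$, either a free positive component appears or a free negative one disappears. In both cases $E$ is unchanged. The functions $h$ with a given $X$ form a convex set, so the first assertion follows. It is nonempty because $\Sigma$ is affinely independent. Equation \eqref{sum} now follows from $E(h)+E(-h)=\chi(M)$.

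Suppose $v\in\Sigma$. At the moment of passage, let $p$ count the positive arcs in non-free components and $q$ the negative arcs in free components. By Lemma~\ref{cap}(b), $\varphi^+$ decreases by $k-p$ and $\varphi^-$ increases by $q$. So $E$ increases by $1-p+q$.

Taking $M^+$ empty gives $E(\varnothing)=0$. When $X$ passes from $\varnothing$ to $\{b\}$, all positive components are free at the moment of passage. Hence $p=0$, and $q=0$ by Lemma~\ref{cap}(c) applied to $-h$. Thus $E(\{b\})=1$. Letting $a$ pass next gives $E(\{a,b\})=2-p+q$.
\end{proof}

\section{Almost Locally Convex Curves on the Sphere}

The next lemma is the core of the lower bound. It is the place where we use that links are simple.

\begin{lemma}\label{link}
Let $\Sigma=\{a,b,c,d\}$. If $e_{ab}\ge2$ and $e_{ac}\ge2$, then $a$ and $d$ are joined by a switch.
\end{lemma}

\begin{proof}
Suppose not. Choose a plane through $a$ and $d$ that separates $b$ from $c$ and contains no other vertex. Put $L=L_a$, let $C$ be the corresponding great circle, and let $\bar b,\bar c,\bar d$ be the directions from $a$ to $b,c,d$. Thus $\bar d\in C$. Call the hemisphere containing $\bar b$ \emph{left} and the other one \emph{right}.

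A \emph{$b$-arc} is an arc of $L$ in the component of $b$. By Lemma~\ref{enclose} it passes through $\bar b$ or encloses it. An arc is \emph{idle} if its component is free and does not have $d$ on its frontier. A right arc is \emph{heavy} if it passes through $\bar c$, encloses $\bar c$, or has $\bar d$ in its chord. Define $c$-arcs and heavy left arcs symmetrically. By Lemmas~\ref{cap}(b) and~\ref{enclose}, every arc that is not idle is heavy.

Tilt the plane slightly about $a$ so that $d$ moves to the right. Lemma~\ref{euler} then shows that $e_{ab}$ is the number of $b$-arcs minus the number of idle right arcs. By Lemma~\ref{cap}(c), both neighbors of an idle right arc are $b$-arcs. So the idle right arcs join the $b$-arcs into $e_{ab}\ge2$ strings. The arc just beyond an end of a string is a heavy right arc, unless $L$ touches $C$ there from the left. Such a touching can occur only at $\bar d$. The symmetric statements hold for $c$.

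\medskip
\noindent\emph{Removing a touching point.} Suppose two arcs on the same side of $C$ meet at $\bar d$. Their convex sides match, because $ad$ is not a switch. We modify $L$ slightly near $\bar d$.

If the angle between the two arcs lies on their convex side, push the corner across $C$. This creates a tiny regular arc with $\bar d$ in its chord. The tiny arc is heavy.

Otherwise pull the corner away from $C$, merging the two arcs into one heavy arc. If both were regular, the new region is the union of the two old ones and a small neighborhood of $\bar d$ in that hemisphere. In this case neither old arc lay in the region of the other. So at most one of them was a $b$-arc or a $c$-arc, and the merged arc inherits that name. If a string ended at $\bar d$, the other old arc was free. The arc following that one is then not idle, by Lemma~\ref{cap}(c), and so is heavy.

After the modification $L$ crosses $C$ wherever it meets it, and the following hold.
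\begin{enumerate}
\item[(N)] The regions of two regular arcs on the same side of $C$ are nested or disjoint.
\item[(H)] For every $b$-arc there is another $b$-arc such that each of the two paths of $L$ between them contains a heavy right arc. The symmetric statement holds for $c$.
\end{enumerate}
By \eqref{parity}, either $ab$ and $ac$ are both switches or there is no switch at $a$.

\medskip
\noindent\texttt{Case 1:} \emph{$ab$ and $ac$ are switches.} The points $\bar b$ and $\bar c$ divide $L$ into two paths. Direct both from $\bar b$ to $\bar c$. Their convex sides lie on opposite sides of $L$, and hence on the same hand of the directed paths. So at every crossing from right to left, the chords of the adjacent regular arcs extend along $C$ in one fixed direction.

Consider either path. Let $\alpha_1,\dots,\alpha_s$ be its complete arcs in order, with chords $I_1,\dots,I_s$. Consecutive chords extend in the same direction from their common endpoint, so one properly contains the other. If $I_{i+1}\subset I_i$, then $\alpha_{i+2}$ starts inside $I_i$. By (N), $I_{i+2}\subset I_i$, and therefore $I_{i+2}\subset I_{i+1}$. Thus, if $s>0$, there is an index $m$ with
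\[
I_1\subset\dots\subset I_m\supset\dots\supset I_s .
\]
When both exist, $I_{m-1}$ and $I_{m+1}$ lie at opposite ends of $I_m$, and by (N) they are disjoint. So the first point of the path on $C$ lies in $I_i$ exactly when $i\le m$, and the last point exactly when $i\ge m$. The path joins $\bar b$ to the first point, and the last point to $\bar c$, without meeting any $\alpha_i$. Consequently a left arc $\alpha_i$ encloses $\bar b$ exactly when $i\le m$, and a right arc $\alpha_i$ encloses $\bar c$ exactly when $i\ge m$.

Apply (H) to the arc through $\bar b$. On one of the two paths, a heavy right arc $\rho$ precedes a regular $b$-arc. The index of $\rho$ is therefore less than $m$. Hence $\rho$ does not enclose $\bar c$, and so $\bar d\in I_\rho$. The next arc $\lambda'$ encloses $\bar b$, and $I_\rho\subset I_{\lambda'}$.

Symmetrically, one of the paths has a left arc $\lambda$ that does not enclose $\bar b$ and has $\bar d\in I_\lambda$. The preceding arc $\rho'$ encloses $\bar c$, and $I_\lambda\subset I_{\rho'}$.

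All four chords contain $\bar d$. By (N), $I_\rho$ lies in the interior of $I_{\rho'}$, and $I_\lambda$ lies in the interior of $I_{\lambda'}$. Let $u$ be the common endpoint of $\rho$ and $\lambda'$, and $v$ that of $\rho'$ and $\lambda$. Both are crossings from right to left, so they are ends of these chords in the same direction along $C$. Travel from $\bar d$ in that direction. The first inclusion says that we reach $u$ before $v$, and the second that we reach $v$ before $u$. This is a contradiction.

\medskip
\noindent\texttt{Case 2:} \emph{there is no switch at $a$.} Now one of the two discs bounded by $L$ lies on the convex side of every arc. Cut this disc along $C$ into cells. A cell has at most one regular arc on its boundary. Otherwise each of two regular arcs would lie in the region of the other, contrary to (N).

There are at least two $b$-arcs, so one of them is regular and has another in its region. Its cell $Q_b$ must have a second boundary arc, which can only be an arc through $\bar b$. The same reasoning now applies to every regular arc enclosing $\bar b$, and the arc through $\bar b$ bounds only one cell. Hence exactly one regular arc encloses $\bar b$. The cell $Q_b$ is bounded by the two $b$-arcs and by two closed intervals of $C$, its \emph{feet}. There is an analogous cell $Q_c$ on the right.

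Across a foot of $Q_b$ lies either $Q_c$ or the region of a regular arc whose chord is that foot. In the second case the arc does not enclose $\bar c$. It is a path between the two $b$-arcs, so it is heavy by (H), and the foot contains $\bar d$. Thus each foot of $Q_b$ is a foot of $Q_c$ or contains $\bar d$, and vice versa.

The disc meets $C$ in disjoint closed intervals, at most one of which contains $\bar d$. So $Q_b$ and $Q_c$ share both feet. Their union is an annulus whose two boundary circles lie in $L$. This is impossible, since $L$ is a single simple closed curve.
\end{proof}

\section{Surfaces with at Most Four Non-Convex Vertices}\label{sec:four}

\begin{theorem}\label{lower}
If a closed connected surface has a PL-immersion in $\R^3$ with at most four non-convex vertices, then it is a sphere.
\end{theorem}

\begin{proof}
Otherwise take an immersion as in Lemma~\ref{generic}. Since $\chi(M)\le1$, equation \eqref{sum} gives $e_{ab}+e_{cd}\ge3$ for each of the three splittings of $\Sigma$ into two pairs. From each splitting choose a pair with $e\ge2$. The three chosen pairs meet pairwise, so they form a triangle or a star.

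If they are $ab,bc,ca$, then Lemma~\ref{link} at $a$, $b$ and $c$ shows that $ad,bd,cd$ are switches. If they are $ab,ac,ad$, then three applications of Lemma~\ref{link} at $a$ show that $ab,ac,ad$ are switches. Either way some vertex is incident to exactly three switches, contrary to \eqref{parity}.
\end{proof}

\section{Non-Orientable Surfaces with Five Non-Convex Vertices}

Fix $n\ge1$. We shall immerse the non-orientable surface of Euler characteristic $2-n$. Four special vertices form a square in the plane $z=0$,
\[
D=(0,0,0),\quad A=(1,0,0),\quad C=(1,1,0),\quad B=(0,1,0),
\]
and the fifth is $E=(\frac12,\frac12,1)$. The surface consists of low roofs over overlapping convex polygons in that plane, and of four cones with apex $E$.

\subsection{The Planar Diagram}

Let $\varepsilon>0$ be small. A \emph{bow} on a segment $XY$ is a planar path
\[
X,\quad X+\varepsilon\mathbf u,\quad Y+\varepsilon\mathbf v,\quad Y,
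\]
where the unit vectors $\mathbf u,\mathbf v$ point to the same side of the line $XY$. We say that the bow bulges to that side. A bow on a side of the square is \emph{outer} or \emph{inner}, according as it bulges out of or into the square. All bows on the diagonal $AB$ will bulge toward $D$.

At each vertex of the square there are two \emph{flanks}: the directions just outside the right angle, on either side of it. A bow leaves each of its ends along the flank toward which it bulges. The exact directions are fixed in the next subsection.

We use polygons labelled \emph{upper} or \emph{lower}. First come upper polygons $u_0,\dots,u_n$ and lower polygons $l_0,\dots,l_n$.
\begin{itemize}
\item The polygon $u_0$ is bounded by the segments $AD$, $DC$ and an outer bow on $AC$. The polygon $l_0$ is bounded by the segments $BD$, $DC$ and an outer bow on $BC$. They share the segment $DC$.
\item For $1\le i\le n$, each of $u_i,l_i$ is bounded by outer bows on $AC$ and $BC$ and a bow on $AB$. They share the bow on $AB$.
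\item For $0\le i<n$, the polygons $u_i,l_{i+1}$ share their bow on $AC$, and the polygons $l_i,u_{i+1}$ share their bow on $BC$.
\end{itemize}
Four sides remain unshared. To each we attach a \emph{tail}, which is a sequence of lenses. Each lens is bounded by the last unshared side and one new bow on the same segment. Along a tail, upper and lower lenses alternate, and so do outer and inner bows. After a straight segment the first bow is outer.
\begin{center}
\begin{tabular}{l|c|l|l}
attached to & lenses & labels & last bow\\ \hline
the bow of $u_n$ on $AC$ & $1$ & lower & inner\\
the bow of $l_n$ on $BC$ & $2$ & upper, lower & outer\\
the segment $AD$ of $u_0$ & $2n+3$ & lower, \dots, lower & outer\\
the segment $BD$ of $l_0$ & $2n+2$ & upper, \dots, lower & inner
\end{tabular}
\end{center}
Every side is now shared by one upper and one lower polygon, except for the four last bows. Each of those lies on a single lower lens. Together they form a closed curve $\Lambda$ through $D,A,C,B$.

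\subsection{The Choice of Directions}

Go around a vertex of the square, passing between polygons across shared sides. The polygons at the vertex form two sequences, which start at straight segments and end at bows of $\Lambda$. At $D$ the starting segments $DA$ and $DB$ are joined to each other through $u_0$ and $l_0$. The table lists the sequences and the number of bows in each.
\begin{center}
\begin{tabular}{c|c|l|c}
vertex & starts at & polygons & bows\\ \hline
$A$ & $AD$ & tail on $AD$ & $2n+3$\\
    & $AD$ & $u_0,l_1,u_1,\dots,l_n,u_n$, tail on $AC$ & $2n+2$\\ \hline
$B$ & $BD$ & $l_0,u_1,l_1,\dots,u_n,l_n$, tail on $BC$ & $2n+3$\\
    & $BD$ & tail on $BD$ & $2n+2$\\ \hline
$C$ & $CD$ & $\dots,u_{n-1},l_n$, tail on $BC$ & $n+3$\\
    & $CD$ & $\dots,l_{n-1},u_n$, tail on $AC$ & $n+2$\\ \hline
$D$ & $DA$ & tail on $AD$ & $2n+3$\\
    & $DB$ & tail on $BD$ & $2n+2$
\end{tabular}
\end{center}
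At $C$ the two sequences begin $u_0,l_1,u_2,\dots$ and $l_0,u_1,l_2,\dots$, in an order that depends on the parity of $n$.

At each of the four vertices the following hold.
\begin{enumerate}
\item Along each sequence the labels alternate, and the bows use the two flanks alternately.
\item The two sequences begin with opposite labels, and their first bows use opposite flanks.
\item They have $k$ and $k-1$ bows for some $k$. Both end with a lower lens, and the longer one ends with an outer bow.
\end{enumerate}
Fix $\theta>0$ with $(2n+3)\theta<\pi/8$. Let the $i$-th bow of each sequence leave the vertex at the angle $i\theta$ outside the right angle, on its flank. The two ends of a bow are assigned independently. For small $\varepsilon$ every polygon is convex: its bows are convex and bulge away from it, and its angles at $A,B,C,D$ are less than $\pi$.

\begin{lemma}\label{diagram}
For small $\varepsilon$ the following hold.
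\begin{enumerate}
\item[(a)] At each vertex of the square, the angular sectors of two polygons with the same label are strictly nested or meet only at the vertex.
\item[(b)] At each vertex of the square, the directions of the two bows of $\Lambda$ lie in no upper sector.
\item[(c)] The curve $\Lambda$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
By properties 1 and 2, the $i$-th polygons of the two sequences have opposite labels. For a fixed label and $i\ge2$, the sector of the $i$-th polygon runs from position $(i-1)\theta$ on one fixed flank to position $i\theta$ on the other. For $i=1$ it runs from the starting segment to position $\theta$ on that other flank. These sectors increase strictly with $i$.

At $D$ there are also the sectors of $u_0$ and $l_0$. The first upper lens is adjacent to $DB$ and the first lower lens to $DA$. So each of $u_0,l_0$ meets the first lens with its own label only at $D$, and lies strictly inside all later sectors with that label. This proves (a).

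By property 3, both bows of $\Lambda$ leave along the same flank, at positions $(k-1)\theta$ and $k\theta$. The largest upper sector reaches only to position $(k-2)\theta$ on this flank. This proves (b).

Away from the vertices of the square, the four bows of $\Lambda$ lie close to four different sides. Near a vertex, choose coordinates in which the side with the outer bow is the positive $x$-axis and the other side is the positive $y$-axis. Magnify by $1/\varepsilon$ and let $\varepsilon\to0$. The outer bow tends to a unit segment at angle $-k\theta$ followed by a ray in the positive $x$-direction. The inner bow tends to a unit segment at angle $-(k-1)\theta$ followed by a ray in the positive $y$-direction. These meet only at the origin, which proves (c).
\end{proof}

\subsection{The Surface}

Fix $\varepsilon$, and let $\eta>0$ be small. Over each polygon $P$ place the \emph{roof}
\[
z=\pm\eta\operatorname{dist}\bigl((x,y),\partial P\bigr),
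\]
with the plus sign if $P$ is upper and the minus sign if it is lower. Over each bow of $\Lambda$ place the cone with apex $E$. Glue roofs and cones along their shared sides only; all other intersections are self-intersections of the surface. Call the result $M_n$.

\begin{theorem}\label{upper}
For small $\eta$, the surface $M_n$ is PL-immersed, non-orientable, and has Euler characteristic $2-n$. All its points other than $A,B,C,D,E$ are convex.
\end{theorem}

\begin{proof}
Every side lies on exactly two pieces. At each vertex of the square, the two cones join the two sequences of polygons into one cycle. At $E$ the four cones form one cycle. So $M_n$ is a closed connected surface.

\emph{Points other than the five vertices.} The distance to the boundary is a concave PL function on a convex polygon. So the interior points of roofs are convex, and so are those of the cones. The two polygons sharing a bow coincide near each interior point of the bow. There the surface bounds the convex set $|z|\le\eta\operatorname{dist}((x,y),\partial P)$.

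Along a side of a bow of $\Lambda$, a lower roof meets a cone in a nondegenerate dihedral angle. At an interior corner of such a bow, the surface for $\eta=0$ bounds the simplicial cone spanned by the two sides and the direction to $E$. For small $\eta>0$ its bottom face is bent slightly outward, so the corner is convex.

Along $DA$, $DB$ and $DC$ an upper roof meets a lower roof. Along the four edges to $E$, two cone faces with different base directions meet. These are nondegenerate dihedral angles as well. Thus the surface is locally embedded and convex away from the five vertices.

\emph{The five vertices.} The link of $E$ is the central projection of $\Lambda$, which is simple by Lemma~\ref{diagram}(c).

At a vertex of the square, each roof contributes an arc over its sector, in the upper or the lower hemisphere. If one sector lies strictly inside another, its distance function is strictly smaller. By Lemma~\ref{diagram}(a), arcs in the same hemisphere are therefore disjoint. Arcs in opposite hemispheres meet only at directions of shared sides.

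The two cones contribute geodesics from the directions of the bows of $\Lambda$ to the direction of $E$. They meet each other only at the latter, and they meet the equator only at their starting points. As $\eta\to0$, the upper arcs converge to their sectors on the equator. By Lemma~\ref{diagram}(b) they miss both geodesics for small $\eta$. Hence every link is simple, and $M_n$ is immersed.

\emph{Topology.} Regard $A,B,C,D,E$ as the vertices of a cell decomposition whose faces are the roofs and the cones. Each face with $j$ sides contributes $1-j/2$ to the Euler characteristic. The lenses have two sides, and there are $2n+6$ faces with three. Hence
\[
\chi(M_n)=5-\tfrac12(2n+6)=2-n.
\]

Give each roof the normal pointing away from its polygon, that is, upward for upper roofs and downward for lower ones. These normals agree across every shared bow. The roofs over $u_0$ and $l_0$ lie on opposite sides of $DC$ and continue each other in one plane, so their normals disagree across $DC$. The closed path through $u_0,l_1,u_1,l_0$ crosses three bows and the segment $DC$. It therefore reverses the normal, and $M_n$ is non-orientable.
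\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Theorem~\ref{lower}. For orientable surfaces it is attained by Theorem~\ref{BG}. Every closed non-orientable surface is homeomorphic to some $M_n$. By Theorem~\ref{upper}, the immersed surface $M_n$ has at most five non-convex vertices, and by Theorem~\ref{lower} it has exactly five.
\end{proof}

\section{Conclusions}

This paper determines how local convexity constrains the topology of an immersed PL-surface in $\R^3$. If the local convexity test fails at no more than four vertices, the surface is a sphere. Five failures are compatible with every other closed surface, orientable or not. In particular, no local checker can count on meeting more than five bad vertices, however complicated the topology of its input. We have not tried to minimize the number of convex vertices in the examples, and we do not treat the analogous question for hypersurfaces in $\R^n$ with $n\ge4$.

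\begin{thebibliography}{99}

\bibitem{Ban} T.~Banchoff (1967). Critical points and curvature for embedded polyhedra. \emph{J. Differential Geom.} 1, 245--256.

\bibitem{BG} U.~Betke and P.~Gritzmann (1984). Polyedrische 2-Mannigfaltigkeiten mit wenigen nicht-konvexen Ecken. \emph{Monatsh. Math.} 97, 1--21.

\bibitem{Br} U.~Brehm (1990). How to build minimal polyhedral models of the Boy surface. \emph{Math. Intelligencer} 12(4), 51--56.

\bibitem{Ce} D.~P.~Cervone (1994). Vertex-minimal simplicial immersions of the Klein bottle in three space. \emph{Geom. Dedicata} 50, 117--141.

\bibitem{Dev} O.~Devillers, G.~Liotta, F.~P.~Preparata and R.~Tamassia (1998). Checking the convexity of polytopes and the planarity of subdivisions. \emph{Comput. Geom.} 11, 187--208.

\bibitem{La} C.~L.~Lawson (1977). Software for $C^1$ surface interpolation. In \emph{Mathematical Software III}, Academic Press, 161--194.

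\bibitem{Le} U.~Leopold (2016). Non-existence of polyhedral immersions of triangulated surfaces in $\R^3$. arXiv:1606.04848.

\bibitem{Me} K.~Mehlhorn, S.~N\"aher, M.~Seel, R.~Seidel, T.~Schilz, S.~Schirra and C.~Uhrig (1999). Checking geometric programs or verification of geometric structures. \emph{Comput. Geom.} 12, 85--103.

\bibitem{Ry} K.~Rybnikov (2007). An efficient local approach to convexity testing of piecewise-linear hypersurfaces. arXiv:cs/0703030.

\bibitem{Va} F.~A.~Valentine (1964). \emph{Convex Sets}. McGraw-Hill.

\bibitem{vH} J.~van Heijenoort (1952). On locally convex manifolds. \emph{Comm. Pure Appl. Math.} 5, 223--242.

\end{thebibliography}

\end{document}
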